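\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,enumitem}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}{Construction}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\SCG}{\textnormal{\textsc{SC-to-}}$\mathcal{G}$}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ETH}{Under the ETH, it has no algorithm running in time $2^{o(|V(G)|)}$}

\title{Subgraph Complementation is hard for chordal and perfect graphs, but easy for interval graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
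In Subgraph Complementation to a graph class $\cG$, we are given a graph and asked whether complementing one of its induced subgraphs can put it in $\cG$. We prove that the problem is NP-complete for chordal graphs and solvable in polynomial time for interval graphs. This answers two questions of Fomin, Golovach, Str{\o}mme, and Thilikos. Our reduction also applies to infinite families of forbidden induced subgraphs and to classes closed under complementation. It shows that the problem is NP-hard for $\cF$-free graphs whenever $\cF$ is a nonempty family of graphs that are unbreakable in the sense of Chv\'atal. Almost all graphs are unbreakable. In particular, the problem is NP-complete for perfect graphs. We also classify the problem for all classes obtained by forbidding cycles and complements of cycles. Under the Exponential Time Hypothesis, none of the hard cases can be solved in subexponential time.
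\end{abstract}

\section{Introduction}

Every class of graphs closed under vertex deletion can be described by a family of forbidden induced subgraphs. For many of the most useful classes this family is infinite. Chordal graphs exclude all cycles of length at least four. Perfect graphs exclude all odd cycles of length at least five and their complements~\cite{SPGT}. Interval graphs also have infinitely many minimal obstructions.

A graph modification problem asks whether a graph can be brought into such a class by operations of a prescribed kind. For vertex deletion, Lewis and Yannakakis~\cite{LY} proved hardness for all nontrivial hereditary classes at once. For most other operations the classes have had to be treated one at a time.

We study \textit{subgraph complementation}, which is due to Kami\'nski, Lozin, and Milani\v{c}~\cite{KLM}. It replaces the subgraph of $G$ induced by a set $S$ with its complement, and the result is written $G\oplus S$. Fomin, Golovach, Str{\o}mme, and Thilikos~\cite{FGST} began the study of deciding whether $G\oplus S$ belongs to a class $\cG$ for some $S$. They gave polynomial-time algorithms for triangle-free graphs, degenerate graphs, split graphs, and cographs, and proved hardness for regular graphs. They left the problem open for chordal graphs and for interval graphs. The chordal case is still listed as open in the recent paper of Guti\'errez and Pal~\cite{GP}.

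Later work concentrated on a single forbidden graph $H$. Antony et al.~\cite{AGPSSS} gave an algorithm when $H$ is complete, and proved hardness when $H$ is a large enough star, path, or cycle. Further algorithms appear in~\cite{APS}. The work closest to ours is that of Antony, Pal, Sandeep, and Subashini~\cite{APSS}. They proved hardness for all but 41 trees, and for every 5-connected prime graph on at least 18 vertices that is not self-complementary. Their reductions keep a vertex out of $S$ by replacing it with a copy of $\overline H$. This cannot work when the target class is closed under complementation, and they identify self-complementary graphs as a major obstacle to further progress.

We settle the chordal and interval cases, and we prove hardness for a wide range of hereditary classes by one argument.
\begin{itemize}
\item The problem is NP-hard for $\cF$-free graphs, for every nonempty family $\cF$ of unbreakable graphs (Theorem~\ref{thm:unbreakable}). The family may be infinite and may be closed under complementation.
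\item It is NP-hard for every class between chordal graphs and $C_4$-free graphs. For each $\ell\geq5$, it is NP-hard for every class between weakly chordal graphs and $C_\ell$-free graphs (Theorem~\ref{thm:sandwich}). This covers chordal, weakly chordal, perfect, even-hole-free, and odd-hole-free graphs. It also yields a dichotomy for all families of cycles and complements of cycles (Theorem~\ref{thm:cycles}).
\item It can be solved in polynomial time for interval graphs (Theorem~\ref{thm:interval}).
\end{itemize}

As in~\cite{AGPSSS,APSS}, our reduction encodes truth values by membership in $S$, builds its gadgets from forbidden graphs, and substitutes modules for vertices. Choosing an extremal forbidden graph is in the spirit of~\cite{LY}. There are two new ingredients. First, the reduction is arranged so that no forbidden graph, however large, can spread over several gadgets. Second, a module with one extra vertex attached controls $S$ even when the class is closed under complementation. Our algorithm starts by guessing a few vertices of $S$, as the algorithms in~\cite{FGST,AGPSSS,APSS} do. It then uses the geometry of intervals to reduce the remaining choices to \textsc{2-SAT}.

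\section{Preliminaries}

\textbf{Graphs.}
Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $\overline G$ for the complement of $G$. A graph is \textit{$\cF$-free} if no induced subgraph of it is isomorphic to a member of $\cF$. A \textit{hole} is an induced cycle of length at least four, and an \textit{antihole} is the complement of a hole. A graph is \textit{chordal} if it has no hole. It is \textit{weakly chordal} if it has no hole or antihole on at least five vertices. An \textit{interval graph} is the intersection graph of a family of closed intervals, which is called a \textit{model}.

A \textit{module} is a set of vertices with the same neighbors outside the set. A graph is \textit{prime} if every module with at least two vertices is the whole vertex set. A vertex is \textit{simplicial} if its neighborhood is a clique. A family of sets is a \textit{chain} if any two of them are comparable by inclusion. The symmetric difference is denoted by $\sd$.

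\textbf{Star cutsets.}
A \textit{star cutset} of $F$ is a set $C$ such that $F-C$ is disconnected and some vertex of $C$ is adjacent to all other vertices of $C$. Following Chv\'atal~\cite{Chv}, a graph on at least three vertices is \textit{unbreakable} if neither it nor its complement has a star cutset. Holes and antiholes on at least five vertices are unbreakable. So is any graph in which every adjacency pattern to three vertices is realized by a fourth vertex. Hence almost all graphs are unbreakable. We use the following standard facts.

\begin{observation}\label{obs:star}
Let $F$ be unbreakable or a hole, and let $v\in V(F)$.
\begin{enumerate}[label=(\roman*)]
\item $F$ is 2-connected and $N(v)$ is not a clique.
\item The non-neighbors of $v$ form a nonempty connected set, and each neighbor of $v$ is adjacent to one of them.
\item If $F$ is unbreakable, then $F$ is prime, $\overline F$ is connected, and $v$ has at least two non-neighbors.
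\end{enumerate}
\end{observation}
\begin{proof}
This is clear for holes, so let $F$ be unbreakable. A graph on at least three vertices that is not 2-connected has a star cutset of size one. So $F$ and $\overline F$ are 2-connected, and $v$ has at least two non-neighbors. If $N(v)$ were a clique, it would be a star cutset. If (ii) failed, then $N[v]$, or $N[v]\setminus\{x\}$ for a neighbor $x$, would be a star cutset. Finally, let $X\ne V(F)$ be a module with at least two vertices. As $\overline F$ is connected, some vertex outside $X$ has no neighbor in $X$. Then $\{x\}\cup(N(x)\setminus X)$ is a star cutset for each $x\in X$.
\end{proof}

\textbf{Boolean satisfiability problems.}
Under the Exponential Time Hypothesis (ETH), \textsc{3-SAT} with $n$ variables and $m$ clauses cannot be solved in time $2^{o(n+m)}$~\cite{IPZ}. Our reductions produce graphs with $O(n+m)$ vertices, so they carry this bound over. The problem \textsc{2-SAT} is solvable in polynomial time~\cite{APT}.

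\medskip
\begin{mdframed}
\textbf{\SCG}: The input is a graph $G$. Does $G$ have a \textit{solution}, that is, a set $S\subseteq V(G)$ with $G\oplus S\in\cG$?
\end{mdframed}

The following results are known.

\begin{proposition}[\cite{AGPSSS}]\label{pro:complement}
We have $\overline{G\oplus S}=\overline G\oplus S$. Hence complementing the input shows that the problems for $\cG$ and for $\{\overline G: G\in\cG\}$ are equivalent.
\end{proposition}

\begin{proposition}[\cite{FGST}]\label{pro:easy}
\SCG\ is solvable in polynomial time if $\cG$ is the class of split graphs, or a class of triangle-free graphs recognizable in polynomial time.
\end{proposition}

\section{Reductions for general families}\label{sec:general}

This section develops our reduction from \textsc{3-SAT} and uses it to prove the following theorem.

\begin{theorem}\label{thm:unbreakable}
Let $\cF$ be a nonempty family of unbreakable graphs, and let $\cG$ be the class of $\cF$-free graphs. Then \SCG\ is NP-hard. \ETH.
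\end{theorem}

We work in a slightly more general setting, which Section~\ref{sec:cycles} needs. Let $\cF$ be a family in which each member is unbreakable or a hole. Let $\cY$ be the class of $\cF$-free graphs, and let $\cX\supseteq\cY$ be a hereditary class. A satisfiable formula will give a graph with a subgraph complement in $\cY$. An unsatisfiable formula will give a graph with none in $\cX$.

It is convenient to describe the complement of the instance. For a graph $\Lambda$ and $R\subseteq V(\Lambda)$, let $\Lambda*R$ be obtained by flipping the adjacency of every pair that has at least one vertex in $R$. We call the vertices of $R$ \textit{red} and the others \textit{blue}. Then
\[
\Lambda*R=\overline\Lambda\oplus(V(\Lambda)\setminus R),\qquad (\Lambda*R)*R=\Lambda,\qquad \overline{\Lambda*R}=\overline\Lambda*R .
\]
Thus the blue vertices are the ones placed in $S$.

\subsection{Gadgets}

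A \textit{gadget} consists of a graph $\Gamma$, an independent set $P$ of \textit{ports}, and a \textit{bad state} $\beta\subseteq P$, such that
\[
\Gamma*\beta\notin\cX\qquad\text{and}\qquad \Gamma*(\beta\sd\{u\})\in\cY\ \text{ for every }u\in P .
\]
The vertices outside $P$ are \textit{inner} vertices. We need three kinds of gadgets.
\begin{itemize}
\item An \textit{OR gadget} has two ports and $\beta=\emptyset$, and in addition satisfies $\Gamma*P\in\cY$.
\item A \textit{NAND gadget} has two ports and $\beta=P$.
\item A \textit{clause gadget} has three ports and any bad state.
\end{itemize}
All our gadgets come from the next observation, which is immediate from the definition of $*$.

\begin{observation}\label{obs:gadget}
Let $F\notin\cX$ and $\beta\subseteq P\subseteq V(F)$. Suppose that $P\setminus\beta$ is independent and that each vertex of $\beta$ is adjacent to all other vertices of $P$. Put $\Gamma=F*\beta$. Then $P$ is independent in $\Gamma$, and $\Gamma*\beta=F$. For $u\in P$, the graph $F^u:=\Gamma*(\beta\sd\{u\})$ arises from $F$ by flipping the pairs $uw$ with $w\notin\beta\cup\{u\}$.
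\end{observation}

So $(F,P,\beta)$ defines a gadget as soon as $F^u\in\cY$ for every $u\in P$.

\subsection{A network of gadgets}

Assume that gadgets of all three kinds exist.

\begin{construction}\label{cons:network}
Given a \textsc{3-SAT} formula $\Phi$, we construct a graph $\Lambda$ as follows.
\begin{itemize}
\item For each variable, create two ports $x_i$ and $\overline{x_i}$, one for each literal, and add a NAND gadget on them.
\item For each clause, add a clause gadget with new ports, one for each literal of the clause. Let $\beta$ be its bad state.
\item Let $c$ be a port of a clause gadget, and let $\lambda$ be the port $x_i$ or $\overline{x_i}$ of the corresponding literal. If $c\in\beta$, add an OR gadget on $c,\lambda$. Otherwise create a port $c'$, and add a NAND gadget on $c,c'$ and an OR gadget on $c',\lambda$.
\end{itemize}
Every gadget has its own inner vertices, and there are no edges other than those of the gadgets.
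\end{construction}

The ports form an independent set of $\Lambda$, and the clause gadgets are pairwise disjoint.

\begin{lemma}\label{lem:network-if}
If $\Phi$ is satisfiable, then $\Lambda*R\in\cY$ for some set $R$ of ports.
\end{lemma}
\begin{proof}
Fix a satisfying assignment, and make the port of a literal red exactly when the literal is true. In each clause, select a port $u$ whose literal is true, and make the ports in $\beta\sd\{u\}$ red. Give each $c'$ the color opposite to that of $c$. All other vertices are blue.

Every NAND gadget has exactly one red port. The port $c$ or $c'$ of an OR gadget is blue only when $c$ is selected, and then $\lambda$ is red. So every OR gadget has a red port. It follows that each gadget induces a member of $\cY$ in $B=\Lambda*R$. It remains to show that any induced subgraph $F\in\cF$ of $B$ lies in one gadget.

Suppose that $F$ has a red vertex $y$. The non-neighbors of $y$ in $B$ are its neighbors in $\Lambda$, so they are inner vertices. By Observation~\ref{obs:star}(ii), those in $F$ form a connected set. They therefore lie in one gadget $\Gamma$, and $y$ is a port of $\Gamma$. By the same observation, every blue vertex of $F$ is one of them or is adjacent to one of them, and so belongs to $\Gamma$. Any other red vertex $y'$ of $F$ has a non-neighbor in $F$. That non-neighbor is an inner vertex, hence blue, hence an inner vertex of $\Gamma$. So $y'$ is a port of $\Gamma$, and $F$ lies in $\Gamma$.

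Now suppose that $F$ is entirely blue, so that it is a 2-connected subgraph of $\Lambda-R$. An OR or NAND gadget has at most one blue port, which separates its inner vertices from the rest of $\Lambda-R$. So if $F$ contains an inner vertex of such a gadget, then $F$ lies in that gadget. Otherwise every edge of $F$ belongs to a clause gadget. These gadgets are disjoint and $F$ is connected, so $F$ lies in one of them.
\end{proof}

\begin{lemma}\label{lem:network-onlyif}
If $\Lambda*R\in\cX$ for some set $R$ of ports, then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
Since $\cX$ is hereditary, no gadget is in its bad state. So $x_i$ and $\overline{x_i}$ are never both red, and some assignment makes all red literals true. Each clause gadget has a port $c$ that is blue and in $\beta$, or red and not in $\beta$. In the first case the OR gadget forces $\lambda$ to be red. In the second case the NAND gadget forces $c'$ to be blue, and again $\lambda$ is red. Thus every clause is satisfied.
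\end{proof}

\subsection{Keeping the inner vertices blue}

Lemma~\ref{lem:network-onlyif} assumes that only ports are red. To enforce this we use an \textit{anchor}, which is a graph $W$ with a set $Z\subsetneq V(W)$ of at most one vertex such that
\[
\overline W\notin\cX\qquad\text{and}\qquad W*Z\in\cY .
\]
The vertex of $Z$, if there is one, is the \textit{helper}. If all of $W-Z$ is red, then every pair in $W$ is flipped, whatever the color of the helper.

\begin{construction}\label{cons:anchor}
Replace each inner vertex $p$ of $\Lambda$ by a copy $W_p$ of $W-Z$, whose vertices inherit the adjacencies of $p$. Then add a copy $Z_p$ of $Z$, joined to $W_p$ as in $W$ and to nothing else. Call the result $\Lambda'$, and let $G_\Phi=\overline{\Lambda'}$.
\end{construction}

\begin{lemma}\label{lem:anchor-if}
Suppose that all members of $\cF$ are unbreakable. If $\Phi$ is satisfiable, then $G_\Phi\oplus S\in\cY$ for some $S$.
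\end{lemma}
\begin{proof}
Take $R$ from Lemma~\ref{lem:network-if}. Make $R$ and all helpers red, and let $S$ be the set of remaining vertices. In $B'=G_\Phi\oplus S$, each set $W_p\cup Z_p$ induces $W*Z\in\cY$. Suppose that $B'$ has an induced subgraph $F\in\cF$.

Assume that $F$ contains a helper $z\in Z_p$. All non-neighbors of $z$ lie in $W_p$. So any vertex $u$ of $F$ outside $W_p\cup Z_p$ is adjacent to $z$, and by Observation~\ref{obs:star}(ii) it has a neighbor in $W_p$. As $W_p$ is a module of $B'-z$, the vertex $u$ is adjacent to all of $W_p\cup Z_p$. Since $\overline F$ is connected, there is no such $u$. Thus $F$ lies in $W*Z$, a contradiction.

So $F$ contains no helper, and each $W_p$ meets $F$ in a module of $F$. Since $F$ is prime, it either lies in one $W_p$ or has at most one vertex in each. Then $F$ is an induced subgraph of $W*Z$ or of $\Lambda*R$. Both are impossible.
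\end{proof}

\begin{lemma}\label{lem:anchor-onlyif}
If $G_\Phi\oplus S\in\cX$ for some $S$, then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
If some $W_p$ were entirely red, then $W_p\cup Z_p$ would induce $\overline W\notin\cX$. So we can choose a blue vertex in each $W_p$. Together with the ports, these vertices induce $\Lambda*R$, where $R$ is the set of red ports. Now apply Lemma~\ref{lem:network-onlyif}.
\end{proof}

The graph $G_\Phi$ has $O(n+m)$ vertices, so the last two lemmas give the following.

\begin{corollary}\label{cor:reduction}
Suppose that all members of $\cF$ are unbreakable, and that an anchor and gadgets of all three kinds exist. Then \SCG\ is NP-hard for every class $\cG$ with $\cY\subseteq\cG\subseteq\cX$. \ETH.
\end{corollary}

\subsection{Unbreakable graphs}

\begin{proof}[Proof of Theorem~\ref{thm:unbreakable}]
We apply Corollary~\ref{cor:reduction} with $\cX=\cY=\cG$. Let $h$ be the least order of a member of $\cF$. A graph on $h$ vertices belongs to $\cG$ unless it is isomorphic to a member of $\cF$.

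Among the members on $h$ vertices, choose $F$ with a vertex $v$ whose degree $d$ is as small as possible. Among the same members, choose $F'$ with a vertex $v'$ whose number $d'$ of non-neighbors is as small as possible. Complementing all members of $\cF$ exchanges $d$ and $d'$. So by Proposition~\ref{pro:complement} we may assume $2\le d\le d'$.

\emph{OR gadget.} By Observation~\ref{obs:star}(i), $v$ has two non-adjacent neighbors $x,y$. Use $(F,\{x,y\},\emptyset)$. In $F*\{x\}$, $F*\{y\}$, and $F*\{x,y\}$ the degree of $v$ is less than $d$, so these graphs are in $\cG$.

\emph{NAND gadget.} The non-neighbors of $v'$ form a connected set of size at least two, so they include an adjacent pair $P$. Use $(F',P,P)$. For $u\in P$, the vertex $v'$ has only $d'-1$ non-neighbors in $(F')^u$, so this graph is in $\cG$.

\emph{Clause gadget.} If $d'\geq3$, then the non-neighbors of $v'$ include a set $P$ that induces a triangle or a path on three vertices. Let $\beta=P$ in the first case, and let $\beta$ consist of the middle vertex in the second. Then $(F',P,\beta)$ defines a gadget, for the same reason as before.

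If $d'=2$, then $d=2$ and $N(v)=\{x,y\}$. Use $(F,\{x,v,y\},\{v\})$. In $F^v$ the non-neighbors of $v$ are exactly $x$ and $y$, which are not adjacent. In $F^x$ and $F^y$ the vertex $v$ is simplicial. By Observation~\ref{obs:star}, none of these three graphs is unbreakable, so all are in $\cG$.

\emph{Anchor.} We saw that $A=F*\{x\}$ is in $\cG$. If $\overline A\notin\cG$, take $W=A$ and $Z=\emptyset$. If $\overline A\in\cG$, take $W=\overline F$ and $Z=\{x\}$. Then $\overline W=F\notin\cG$ and $W*Z=\overline A\in\cG$.
\end{proof}

\section{Cycles}\label{sec:cycles}

When a cycle is forbidden, one set of gadgets works for a whole range of classes, hereditary or not.

\begin{theorem}\label{thm:sandwich}
Let $\cG$ be a class of graphs satisfying one of the following conditions.
\begin{enumerate}[label=(\roman*)]
\item $\cG$ contains all weakly chordal graphs and, for some $\ell\geq5$, all its members are $C_\ell$-free.
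\item $\cG$ contains all chordal graphs, and all its members are $C_4$-free.
\end{enumerate}
Then \SCG\ is NP-hard. \ETH.
\end{theorem}

\begin{corollary}
\SCG\ is NP-complete when $\cG$ is the class of chordal, weakly chordal, perfect, even-hole-free, or odd-hole-free graphs.
\end{corollary}

Indeed, chordal and even-hole-free graphs satisfy (ii). The other three classes satisfy (i) with $\ell=5$, since weakly chordal graphs are perfect~\cite{Hay}. Membership in NP follows from polynomial-time recognition. This is classical for the first two classes, and for the other three it is proved in~\cite{Berge,SPGT}, \cite{CCKV}, and~\cite{CSSS}, respectively.

For $\ell\geq4$, let $F=C_\ell$ and let $x,v,y$ be consecutive vertices of $F$. Let $\cX$ be the class of $C_\ell$-free graphs. Our OR, NAND, and clause gadgets will be defined by
\begin{equation}\label{eq:cycle}
(F,\{x,y\},\emptyset),\qquad (F,\{x,v\},\{x,v\}),\qquad (F,\{x,v,y\},\{v\}).
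\end{equation}

\subsection{Long holes}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}(i)]
Let $\cF$ consist of the holes and antiholes on at least five vertices, so that $\cY$ is the class of weakly chordal graphs. Consider a port $u$ of a triple in~\eqref{eq:cycle}. In $F^u$, the non-neighbors of $u$ are among its two neighbors on the cycle, and these two are not adjacent. By Observation~\ref{obs:star}, $u$ lies in no unbreakable induced subgraph of $F^u$. Since $F^u-u$ is a path, $F^u$ is weakly chordal.

The same argument applies to both $x$ and $y$ in $F*\{x,y\}$, and deleting them leaves a forest. So~\eqref{eq:cycle} defines the three gadgets. Finally, $W=\overline F$ and $Z=\{x\}$ form an anchor, because $W*Z$ is the complement of the weakly chordal graph $F*\{x\}$. Corollary~\ref{cor:reduction} completes the proof.
\end{proof}

\subsection{Chordal graphs}

Now let $\ell=4$, and let $\cF$ be the family of all holes, so that $\cY$ is the class of chordal graphs. In each graph $F^u$ arising from~\eqref{eq:cycle}, the vertex opposite to $u$ has degree three. In $F*\{x,y\}$ the vertex $v$ is isolated. These graphs have four vertices and differ from $C_4$, so they are chordal. Thus~\eqref{eq:cycle} defines the three gadgets, and Lemmas~\ref{lem:network-if} and~\ref{lem:network-onlyif} apply. Since $C_4$ is not prime, we need a different way to keep the inner vertices blue.

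\begin{construction}\label{cons:chordal}
Replace each inner vertex $p$ of $\Lambda$ by a pair $W_p$ of adjacent vertices, which inherit the adjacencies of $p$. Add two isolated edges $e_1,e_2$ on four new vertices. Let $G_\Phi$ be the complement of the resulting graph.
\end{construction}

\begin{lemma}\label{lem:chordal-if}
If $\Phi$ is satisfiable, then $G_\Phi\oplus S$ is chordal for some $S$.
\end{lemma}
\begin{proof}
Take $R$ from Lemma~\ref{lem:network-if}, and let $S=V(G_\Phi)\setminus R$. In $G_\Phi\oplus S$ the set $R$ is a clique. Each end of $e_1$ or $e_2$ is adjacent only to $R$ and to the other end. It is therefore simplicial and lies in no hole. The two vertices of $W_p$ have the same closed neighborhood, so no hole contains both. Any hole would thus give a hole in the chordal graph $\Lambda*R$.
\end{proof}

\begin{lemma}\label{lem:chordal-onlyif}
If $G_\Phi\oplus S$ is $C_4$-free for some $S$, then $\Phi$ is satisfiable.
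\end{lemma}
\begin{proof}
Two of the four new vertices are non-adjacent in $G_\Phi\oplus S$. Indeed, if some $e_j$ is entirely red, take its ends, and otherwise take a blue end of each edge. If some $W_p$ were entirely red, its two vertices would be non-adjacent, and both would be adjacent to all four new vertices. This would give an induced $C_4$. So each $W_p$ has a blue vertex, and we finish as in Lemma~\ref{lem:anchor-onlyif}.
\end{proof}

Theorem~\ref{thm:sandwich}(ii) follows from Lemmas~\ref{lem:chordal-if} and~\ref{lem:chordal-onlyif}.

\subsection{Cycles and their complements}

\begin{theorem}\label{thm:cycles}
Let $\cF$ be a nonempty family of cycles and complements of cycles, and let $\cG$ be the class of $\cF$-free graphs. Suppose that $\cF$ contains $C_3$, or $\overline{C_3}$, or both $C_4$ and $\overline{C_4}$. Then \SCG\ is solvable in polynomial time, provided that $\cG$ is recognizable in polynomial time. In all other cases \SCG\ is NP-hard.
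\end{theorem}
\begin{proof}
If $\cF$ contains $C_3$ or $\overline{C_3}$, use Propositions~\ref{pro:complement} and~\ref{pro:easy}. Assume that it contains neither. If it also contains neither $C_4$ nor $\overline{C_4}$, use Theorem~\ref{thm:unbreakable}. If it contains exactly one of these two, we may assume that this is $C_4$, and Theorem~\ref{thm:sandwich}(ii) applies.

Suppose that $\cF$ contains both. Every hole or antihole on at least six vertices contains one of them. If $C_5\in\cF$, then $\cG$ is the class of split graphs, and Proposition~\ref{pro:easy} applies. Otherwise $\cG$ is the class of $\{C_4,\overline{C_4}\}$-free graphs. By~\cite{BHPT}, a graph is in this class exactly when it is split, or can be partitioned into an induced 5-cycle $Q$, a clique with all edges to $Q$, and an independent set with no edges to $Q$.

To test for the latter outcome, try all choices of $Q$ and $S\cap Q$. For each other vertex, the decision whether it is in $S$ determines its adjacency to $Q$, and hence the part in which it must lie. Each remaining requirement involves at most two vertices, so we obtain an instance of \textsc{2-SAT}.
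\end{proof}

\section{Polynomial-time algorithm}\label{sec:poly}

\begin{theorem}\label{thm:interval}
If $\cG$ is the class of interval graphs, then \SCG\ can be solved in polynomial time.
\end{theorem}

Let $G$ be a yes-instance that is not an interval graph, and let $S$ be a solution of minimum size. Fix a model of $B=G\oplus S$ with distinct endpoints, and identify each vertex $v$ with its interval $[l(v),r(v)]$. In this section $N(\cdot)$ always refers to $G$. Two vertices of $S$ are adjacent in $G$ exactly when their intervals are disjoint. Any other two vertices are adjacent in $G$ exactly when their intervals meet.

We say that an object \textit{can be guessed} if it can be computed in polynomial time from $G$ and a bounded number of suitably chosen vertices and bits. The algorithm will try all choices. We first show that $S$ can be guessed outside an independent set $D$ of a special form. We then decide the vertices of $D$ by \textsc{2-SAT}.

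Let $a\in S$ have the smallest right endpoint, and let $b\in S$ have the largest left endpoint. Put $q=l(b)$ and $p=\min\{r(a),q\}$. Every interval of $S$ meets $[p,q]$. Let $X_p$ and $X_q$ be the sets of vertices of $S$ that contain $p$ and $q$, respectively, and let $M=S\setminus(X_p\cup X_q)$. Then $a\in X_p$ and $b\in X_q$, and if $p=q$ then $X_p=X_q=S$. Moreover,
\begin{equation}\label{eq:ab}
S\setminus X_p\subseteq N(a)\qquad\text{and}\qquad S\setminus X_q\subseteq N(b).
\end{equation}

\subsection{Guessing most of the solution}

\begin{lemma}\label{lem:M}
The set $M$ can be guessed.
\end{lemma}
\begin{proof}
If $p=q$, then $M=\emptyset$. Otherwise $N(a)\cap N(b)=M\cup U$, where $U$ is the set of vertices outside $S$ that contain $[p,q]$. We are done if $U=\emptyset$. If not, guess $u_1\in U$ with the largest left endpoint and $u_2\in U$ with the smallest right endpoint. The set $Y=N[u_1]\cap N[u_2]$ consists of the vertices meeting $u_1\cap u_2$. So $Y$ includes all vertices meeting $[p,q]$, and $Y\subseteq N[u]$ for each $u\in U$.

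Suppose that $Y\subseteq N[w]$ for some $w\in M$. A vertex that misses $[p,q]$ is outside $S$ and misses $w$, so it is not in $N(w)$. Hence $N[w]$ is exactly the set of vertices meeting $[p,q]$. Replacing the interval of $w$ by $[p,q]$ gives a model of $G\oplus(S\setminus\{w\})$, contrary to the choice of $S$. Therefore $M=\{w\in N(a)\cap N(b): Y\not\subseteq N[w]\}$.
\end{proof}

\begin{lemma}\label{lem:C}
We can guess a set $C$ such that $C\cap S=X_p\cup X_q$ and $C\setminus S=O_L\cup O_R$, where $O_L$ and $O_R$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item The intervals of $O_L$ are pairwise disjoint and lie to the left of a point $t_L\le p$. No interval of $X_q$ starts before $t_L$, and every neighbor of a vertex of $O_L$ contains $t_L$.
\item Symmetrically, the intervals of $O_R$ are pairwise disjoint and lie to the right of a point $t_R\geq q$. No interval of $X_p$ ends after $t_R$, and every neighbor of a vertex of $O_R$ contains $t_R$.
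\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be $X_p$ or $X_q$, and put $N(X)=\bigcup_{x\in X}N(x)$. Consider the members of $X$ with the smallest and largest left endpoints and with the smallest and largest right endpoints. The intervals of $X$ share a point. So an interval meeting some member of $X$ meets one of these four, and an interval missing some member misses one of these four. Thus $N(X)$ is the union of four neighborhoods and can be guessed.

Let $I(X)$ be the set of isolated vertices of $G-N(X)$, and write $I_p=I(X_p)$ and $I_q=I(X_q)$. These sets are independent in $G$. Since $X_p$ and $X_q$ are independent in $G$, \eqref{eq:ab} gives $I_p\cap S=X_p$ and $I_q\cap S=X_q$. Let $C$ be the union of $I_q\cap N(a)$, of $I_p\cap N(b)$, and, if $X_p\cap X_q\neq\emptyset$, of $I_p\cap I_q$. By~\eqref{eq:ab}, $C\cap S=X_p\cup X_q$.

Consider $w\in C\setminus S$. If $w\in I_q\cap N(a)$, then $a\notin X_q$, so $r(a)=p$. As $w$ meets $a$, it contains $p$ or lies to the left of $p$. At most one such $w$ contains $p$, because $I_q$ is independent. Guess it and delete it from $C$, and treat $I_p\cap N(b)$ symmetrically. If $w$ comes from the third set, then it misses an interval containing $[p,q]$, so it lies to the left of $p$ or to the right of $q$. Hence $C\setminus S$ splits into a set $O_L\subseteq I_q$ to the left of $p$ and a set $O_R\subseteq I_p$ to the right of $q$.

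Let $t_L$ be the minimum of $p$ and the left endpoints in $X_q$. The intervals of $O_L$ are disjoint from each other and from those of $X_q$, so they lie to the left of $t_L$. Let $y$ be a neighbor of $w\in O_L$. Then $y$ meets $w$, and $y\in N(X_q)$. If $y\in S$, then $r(y)\geq p$. If $y\notin S$, then $y$ meets a member of $X_q$. In both cases $y$ contains $t_L$. This proves (i), and (ii) is symmetric.
\end{proof}

From now on we describe the left side, and the right side is its mirror image. If $O_L\neq\emptyset$, guess its rightmost vertex $z_L$ and put $K_L=N(z_L)$. If $O_L=\emptyset$, put $K_L=\emptyset$. We often write $K$ for $K_L$. For $x\notin K$ define
\[
\tau(x)=(N(x)\cap K)\sd(K\cap S).
\]
This is the neighborhood in $K$ that $x$ gets if it is placed in the solution.

\begin{observation}\label{obs:K}
Assume that $O_L\ne\emptyset$.
\begin{enumerate}[label=(\roman*)]
\item The sets $N(w)$, $w\in O_L$, increase from left to right and are contained in $K$. Every vertex of $K$ contains $t_L$.
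\item $K\cap X_q=\emptyset$ and $K\cap C\subseteq S$. In particular, $K\cap S=K\cap(C\cup M)$, so $\tau$ can be computed.
\item The sets $\tau(x)$, $x\in S\setminus K$, decrease as $l(x)$ increases.
\item If $w\in O_L$ and $N(w')=N(w)$, then $w'\notin S$.
\end{enumerate}
\end{observation}
\begin{proof}
Items (i) and (ii) follow from Lemma~\ref{lem:C}. A vertex $x\in S\setminus K$ lies to the right of $z_L$, so $\tau(x)=\{y\in K: r(y)>l(x)\}$. This gives (iii). For (iv), note that $w$ is simplicial in $B$, so some subinterval of $w$ lies in all its neighbors. If $w'\in S$, represent $w$ and $w'$ by two disjoint pieces of that subinterval. This is a model of $G\oplus(S\setminus\{w'\})$, contrary to the choice of $S$.
\end{proof}

Define
\[
E_L=\{w\in C\setminus(K_L\cup K_R): N(w)\subseteq K_L\},
\]
except that $E_L=\emptyset$ if $O_L=\emptyset$. Define $E_R$ symmetrically. The set $E_L\cup E_R$ is independent in $G$, and $O_L\subseteq E_L$ by Observation~\ref{obs:K}. Also $E_L\cap S\subseteq X_q$, by~\eqref{eq:ab} and because $b\notin K_L$.

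\begin{lemma}\label{lem:D}
We can guess disjoint sets $D_L\subseteq E_L$ and $D_R\subseteq E_R$, and the set $S_0=S\setminus D$, where $D=D_L\cup D_R$, such that the following statement and its mirror image hold. If $D_L\neq\emptyset$, then $D_L\setminus S\subseteq O_L$ and $z_L\notin D$, and we can guess $w^+,w^-\in E_L\cap S_0$ and $z',z\in O_L\setminus D$ with
\begin{align}
\tau(w^-)\subseteq\tau(w)\subseteq\tau(w^+)&\qquad\text{for all }w\in D_L\cup\{z',z\},\label{eq:in}\\
N(z')\subseteq N(w)\subsetneq N(z)&\qquad\text{for all }w\in D_L.\label{eq:out}
\end{align}
\end{lemma}
\begin{proof}
We \textit{decide} a vertex when we determine whether it is in $S$. A vertex outside $E_L\cup E_R$ is in $S$ exactly when it is in $C\cup M$, so all such vertices are decided.

If $E_L\cap S=\emptyset$, we decide all of $E_L$. Otherwise, guess the vertices $w^+$ and $w^-$ of $E_L\cap S$ with the smallest and the largest left endpoint, respectively. By Observation~\ref{obs:K}(iii), a vertex of $E_L$ that violates the inclusions in~\eqref{eq:in} is outside $S$, and we decide it. Do the same on the right.

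Let $w\in E_L\cap E_R$ be still undecided. Then $N(w)\subseteq K_L\cap K_R$. Conversely, a vertex $y\in K_L\cap K_R$ contains $[p,q]$. So it meets $w^-$, and it is outside $S$ by Observation~\ref{obs:K}(ii). Hence $y\in\tau(w^-)\subseteq\tau(w)$, which means $y\in N(w)$. Thus all such vertices $w$ have the neighborhood $K_L\cap K_R$. By Observation~\ref{obs:K}(iv), either all or none of them are in $S$, and one bit decides them.

The undecided vertices of $E_L$ are now outside $E_R$, so those not in $S$ belong to $O_L$. If all of them are in $S$, one bit decides them. Otherwise, guess the leftmost and rightmost ones not in $S$, and call them $z'$ and $z$. An undecided $w\in E_L$ that violates $N(z')\subseteq N(w)\subseteq N(z)$ is in $S$, by Observation~\ref{obs:K}(i). One with $N(w)=N(z)$ is not in $S$, by Observation~\ref{obs:K}(iv). Decide these vertices, and do the same on the right.

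Finally, decide $z_L,w^+,w^-,z',z$ and their counterparts on the right, whose status is known. Let $D_L$ and $D_R$ consist of the undecided vertices of $E_L$ and $E_R$.
\end{proof}

If $D_L\neq\emptyset$, then~\eqref{eq:in} and~\eqref{eq:out} imply $\tau(w^-)\subsetneq\tau(w^+)$ and $N(z')\subsetneq N(z)$. So $l(w^+)<l(w^-)$, and $z'$ lies to the left of $z$.

\subsection{Deciding the remaining vertices}

The graph $B_0=B-D=(G-D)\oplus S_0$ is now known. Let $Q$ be a set of vertices and let $w\in D_L$. We call $Q$ \textit{low} for $w$ if every neighbor of $Q$ in $K$ belongs to $N(w)$. We call $Q$ \textit{high} for $w$ if every vertex of $Q$ is adjacent in $G$ to all of $N(w)$.

A set $T\subseteq D$ is \textit{admissible} if the following conditions hold whenever $D_L\neq\emptyset$, and their mirror images hold whenever $D_R\neq\emptyset$.
\begin{enumerate}[label=(A\arabic*)]
\item The sets $\tau(x)$, $x\in(S_0\cup T)\setminus K$, form a chain.
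\item The sets $N(w)$, $w\in D_L\setminus T$, form a chain.
\item Let $Q$ be a component of $B_0-K$ such that $Q\cap S_0=\emptyset$ and every vertex of $Q$ is adjacent to all of $N(z')$. Then $Q$ is low or high for each $w\in D_L\setminus T$.
\end{enumerate}
Each violation is witnessed by the membership or non-membership in $T$ of at most two vertices. So the admissible sets are the satisfying assignments of a \textsc{2-SAT} formula, which can be written down in polynomial time.

\begin{lemma}\label{lem:adm-if}
The set $T=S\cap D$ is admissible.
\end{lemma}
\begin{proof}
Conditions (A1) and (A2) follow from Observation~\ref{obs:K}. Take $Q$ and $w$ as in (A3), so that $w\in O_L$. The vertices of $Q$ are outside $S$ and $K$, while $N(w)\cup N(w^+)\subseteq K$. Hence the union of the intervals of $Q$ is an interval that misses both $w$ and $w^+$. As $w$ lies to the left of $w^+$, there are three cases.

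Suppose that $Q$ lies to the left of $w$. A neighbor of $Q$ in $K$ contains $t_L$, so it meets $w$. Thus $Q$ is low.

Suppose that $Q$ lies to the right of $w^+$. A neighbor $y\in K$ of $Q$ contains $t_L$ and therefore $q$. So $y\notin S$ by Observation~\ref{obs:K}(ii), and $y$ meets $w^-$. By~\eqref{eq:in}, $y\in\tau(w)$, and hence $y\in N(w)$. Again $Q$ is low.

Suppose that $Q$ lies between $w$ and $w^+$, and that some $y\in N(w)$ misses some $x\in Q$. Then $y$ ends before $x$, so $y\notin\tau(w^+)$. By~\eqref{eq:in}, $y$ is in neither $\tau(w)$ nor $\tau(z')$. From $y\in N(w)\setminus\tau(w)$ we get $y\in S$, and then $y\notin\tau(z')$ gives $y\in N(z')$. This is impossible, because $x$ is adjacent to all of $N(z')$. Thus $Q$ is high.
\end{proof}

\begin{lemma}\label{lem:adm-onlyif}
If $T$ is admissible and $S'=S_0\cup T$, then $B'=G\oplus S'$ is an interval graph.
\end{lemma}
\begin{proof}
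Start with the model of $B_0$ obtained from that of $B$. We insert the vertices of $D$ one at a time, always keeping a model of an induced subgraph of $B'$ with distinct endpoints.

A vertex of $D_L\setminus T$ will be inserted in the window between $z'$ and $z$. A vertex of $D_L\cap T$ will start in the window $[l(w^+),l(w^-)]$, which lies to the right of $z_L$. There are two corresponding windows on the right. The four windows are pairwise disjoint. Indeed, $w^-$ and its counterpart on the right lie in $S$ and are equal or non-adjacent in $G$, so their intervals meet. An insertion moves only endpoints of vertices in $K_L\cup K_R$, and only within its own window. So the vertices that define the windows never move. By symmetry it suffices to insert a vertex $w\in D_L$.

\emph{Case 1: $w\in T$.} The vertices $w$, $w^+$, and $w^-$ have all their $G$-neighbors in $K$. So in $B'$ their closed neighborhoods outside $K$ all equal $S'\setminus K$. The interval $w^+$ covers the window $[l(w^+),l(w^-)]$. An interval that ends in the window meets $w^+$ but not $w^-$, so it belongs to $K$. An interval that starts in the window meets $w^+$ but not $z_L$, so it belongs to $S'\setminus K$.

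List the intervals that start in the window as $w^+=x_0,x_1,\dots,x_k=w^-$, in the order of their left endpoints. The sets $\tau(x_i)$ decrease. By (A1) and~\eqref{eq:in}, there is an $i<k$ with
\[
\tau(x_{i+1})\subseteq\tau(w)\subseteq\tau(x_i).
\]
The endpoints strictly between $l(x_i)$ and $l(x_{i+1})$ are exactly the right endpoints of the vertices in $\tau(x_i)\setminus\tau(x_{i+1})$. Permuting them does not change the graph. Reorder them so that those of $\tau(w)$ come last. Put $l(w)$ after the others and before these, and put $r(w)$ immediately after $r(w^-)$. The new interval meets exactly the intervals that meet $w^-$ and those in $\tau(w)\setminus\tau(w^-)$, as required.

\emph{Case 2: $w\notin T$.} Delete $K$ from the current graph. Then $z'$ and $z$ are isolated vertices. List the components from $z'$ to $z$, from left to right, as $Q_0=\{z'\},Q_1,\dots,Q_k=\{z\}$. Every vertex of $K$ meets $z_L$, so none ends before $l(z)$. In particular, every vertex of $N(z')$ is adjacent to all vertices of these components.

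The vertices of $S'\setminus K$ lie to the right of $z_L$. Hence each $Q_j$ is either a previously inserted vertex of $D_L\setminus T$, or a component of $B_0-K$ of the kind considered in (A3). By (A2) and (A3), each $Q_j$ is low or high for $w$. By~\eqref{eq:out}, $Q_0$ is low and $Q_k$ is not. So there is an $i$ such that $Q_i$ is low and $Q_{i+1}$ is high.

The gap between $Q_i$ and $Q_{i+1}$ contains no endpoints other than left endpoints of vertices of $K$. A vertex of $K$ that starts before the gap meets $Q_i$, so it belongs to $N(w)$. Extend each remaining vertex $y\in N(w)$ to the left, up to the beginning of the gap. This crosses no right endpoint, because $y$ meets every vertex of $Q_{i+1}$. So the graph is unchanged. Now place a short interval for $w$ in the gap, after these left endpoints and before all others in the gap. It meets exactly the vertices of $N(w)$, as required.
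\end{proof}

\begin{mdframed}
\textbf{Algorithm for Subgraph Complementation to interval graphs}\\
Input: A graph $G$.\\
Output: YES if $G$ has a solution, and NO otherwise.
\begin{description}
\item[Step 1:] If $G$ is an interval graph, answer YES.
\item[Step 2:] For every choice of the vertices and bits guessed above, do the following. Skip a choice for which one of the objects is undefined.
\begin{enumerate}[label=(\roman*)]
\item Compute $M$, $C$, $K_L$, $K_R$, $D_L$, $D_R$, and $S_0$.
\item Use \textsc{2-SAT} to find an admissible set $T$, if there is one.
\item If $T$ is found and $G\oplus(S_0\cup T)$ is an interval graph, answer YES.
\end{enumerate}
\item[Step 3:] Answer NO.
\end{description}
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
The algorithm answers YES only after verifying a solution. Conversely, let $G$ be a yes-instance that is not an interval graph. Then some iteration of Step 2 makes the correct guesses for a minimum solution. In that iteration an admissible set exists by Lemma~\ref{lem:adm-if}, and whichever one is found gives a solution by Lemma~\ref{lem:adm-onlyif}. There are polynomially many iterations, since a bounded number of vertices and bits is guessed. Each takes polynomial time, as interval graphs are recognizable in linear time~\cite{BL}.
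\end{proof}

\section{Concluding remarks}

Subgraph Complementation is NP-complete for chordal graphs and for perfect graphs, and it is solvable in polynomial time for interval graphs. It would be interesting to find the boundary within chordal graphs, starting with strongly chordal graphs. Permutation graphs and circular-arc graphs are natural candidates for further algorithms. The exponent in our running time is large, and we have not tried to reduce it.

Theorem~\ref{thm:unbreakable} needs the absence of star cutsets in order to confine each forbidden graph to one gadget. It therefore says nothing about forbidden trees, and it complements the results of~\cite{APSS} without containing them. We do not know whether the problem is NP-hard for every hereditary class that contains all chordal graphs, apart from the class of all graphs. A positive answer would be a counterpart of the Lewis--Yannakakis theorem for this operation.

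\end{document}
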